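\documentclass[reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\WA}{\mathrm{WA}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We show by a ping-pong argument that two group elements normalizing an amenable subgroup can obstruct weak amenability. This gives a short proof of Knudby's characterization of the weakly amenable simply connected Lie groups, in which higher rank and a nontrivial action on the radical are excluded by the same argument.
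\end{abstract}

\title{Ping-pong and weak amenability of simply connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Weak amenability of a locally compact group $G$, as defined by Cowling and Haagerup \cite{CH}, means that for some $C\geq1$ the constant function $1$ is a limit, uniformly on compact sets, of compactly supported Herz--Schur multipliers of norm at most $C$. We write $\Lambda_\WA(G)$ for the infimum of the admissible constants $C$.

For Lie groups the property is governed by the Levi decomposition. Cowling, Dorofaeff, Seeger and Wright \cite{CDSW} determined the weakly amenable connected Lie groups among those whose Levi factor has finite center. Knudby obtained the same answer for simply connected groups.

\begin{thm}[\cite{Knudby}]\label{thm:main}
Let $G$ be a connected, simply connected Lie group. Write its Lie algebra as $\mf g=\mf r\rtimes(\mf s_1\oplus\cdots\oplus\mf s_n)$, with $\mf r$ the solvable radical and each $\mf s_i$ simple, and let $S_i$ be the connected Lie subgroup with Lie algebra $\mf s_i$. These conditions are equivalent:
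\begin{enumerate}
\item $G$ is weakly amenable.
\item Each $\mf s_i$ either has real rank zero, or has real rank one and commutes with $\mf r$.
\end{enumerate}
When they hold, $\Lambda_\WA(G)=\prod_{i=1}^n\Lambda_\WA(S_i)$.
\end{thm}

The implication (2)$\Rightarrow$(1) and the formula follow at once from the weak amenability of simple groups of rank one \cite{CH,Hansen} and the multiplicativity of $\Lambda_\WA$. We quote these results, as does \cite{Knudby}. The work lies in (1)$\Rightarrow$(2).

The proof of that implication in \cite{Knudby}, which is the simplest one we know of (see the survey \cite{Vergara}), goes as follows. Factors of higher rank are excluded by a theorem of Dorofaeff \cite{Dor96}. In the remaining case, a classification from \cite{CDSW,Cornulier} yields a subgroup locally isomorphic to $\R^{d+1}\rtimes\SL(2,\R)$ or $H_{2d+1}\rtimes\SL(2,\R)$, where $H_{2d+1}$ is a Heisenberg group. One shows that this subgroup is closed, sorts out its possible coverings, constructs lattices in both families and proves that certain stabilizers in them are amenable. Finally one applies Ozawa's theorem on amenable normal subgroups of weakly amenable groups \cite[Theorem~A]{Ozawa}. The earlier approach to the two families \cite{Dor93,CDSW} rests on estimates for singular integrals.

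Our proof needs no classification, coverings or lattices, and it uses neither Dorofaeff's theorem nor Ozawa's. Both ways in which (2) can fail are instances of one statement.

\begin{thm}\label{thm:sl2}
Let $G$ be a connected Lie group, and let $N$ be a closed, connected, simply connected nilpotent subgroup with Lie algebra $\mf n$. If the Lie algebra of $G$ has a subalgebra $\mf h\cong\mf{sl}(2,\R)$ with $0\neq[\mf h,\mf n]\subseteq\mf n$, then $G$ is not weakly amenable.
\end{thm}

The idea is to average a multiplier over the powers of one unipotent element on the left, and over the powers of an opposite one on the right. Its restriction to $N$ is then controlled by each of two positive functionals, one almost invariant under the first element and one under the second. By ping-pong the two functionals are almost orthogonal, so the averaged multiplier is small at the identity.

Several ingredients are borrowed. Haagerup \cite{Haagerup} averaged multipliers on both sides, over $\SO(2)$, and restricted them to an amenable subgroup. The passage to square roots in $L^2(N)$ by the Powers--St{\o}rmer inequality is taken from Ozawa's proof \cite{Ozawa}; plain averaging replaces his extremal choice of multipliers and the factorization that goes with it. The estimate by translates of a set is modelled on the sector argument for unitary representations of $\R^2\rtimes\SL(2,\R)$ in \cite[Chapter~V]{HT}. Copies of $\mf{sl}(2,\R)$ acting on nilpotent algebras are also the basis of the reductions in \cite{CDSW,Cornulier,Haagerup}.

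\section{Weak amenability and ping-pong}\label{sec:pingpong}

All groups are locally compact and second countable. A \emph{Herz--Schur multiplier} on $G$ is a function $v$ of the form $v(y^{-1}x)=\la P(x),Q(y)\ra$, with $P$ and $Q$ bounded continuous maps from $G$ to a Hilbert space. Its norm $\|v\|_{B_2}$ is the infimum of $\|P\|_\infty\|Q\|_\infty$, and is unchanged by left and right translations. Amenable groups have $\Lambda_\WA=1$, and by \cite[Corollary~1.5]{CH},
\begin{equation}\label{eq:product}
\Lambda_\WA(G\times H)=\Lambda_\WA(G)\Lambda_\WA(H).
\end{equation}

Let $\lambda_N$ denote the left regular representation of a group $N$, and $\VN(N)$ the von Neumann algebra it generates. We use three standard facts.

\begin{enumerate}
\item[(A)] If $L$ is a closed amenable subgroup of $G$ and $v$ is a compactly supported Herz--Schur multiplier on $G$, then $v|_L=\la\lambda_L(\cdot)\xi,\eta\ra$ for some $\xi,\eta\in L^2(L)$ with $\|\xi\|\|\eta\|\leq\|v\|_{B_2}$. Indeed, the multipliers of an amenable group form its Fourier--Stieltjes algebra, isometrically \cite[Corollary~1.8]{dCH}, and the compactly supported ones lie in the Fourier algebra \cite{Eymard}.

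\item[(B)] If $N$ is a closed subgroup of $L$, then $\lambda_L|_N$ is a multiple of $\lambda_N$. It therefore extends to a normal representation of $\VN(N)$.

\item[(C)] If $N$ is unimodular, every positive normal functional $\rho$ on $\VN(N)$ has a canonical square root $\rho^{1/2}\in L^2(N)$. Namely, identify $L^2(N)$ with $L^2(\VN(N),\tau)$, where $\tau$ is the Plancherel trace, and take the square root of the density of $\rho$ with respect to $\tau$. Then
\[
\|\rho^{1/2}\|_2^2=\rho(1),\qquad \|\rho^{1/2}-\sigma^{1/2}\|_2^2\leq\|\rho-\sigma\|,
\]
the latter being the Powers--St{\o}rmer inequality \cite[Section~VII.3 and Theorem~IX.1.2]{Takesaki}. An automorphism $\alpha$ of $N$ preserving Haar measure extends to an automorphism $\alpha$ of $\VN(N)$ preserving $\tau$, so $(\rho\circ\alpha)^{1/2}=\rho^{1/2}\circ\alpha$.
\end{enumerate}

\begin{thm}\label{thm:pingpong}
Let $N$ be a closed, amenable, unimodular subgroup of $G$. Let $a,b\in G$ normalize $N$, and suppose that the automorphisms $\alpha(x)=axa^{-1}$ and $\beta(x)=bxb^{-1}$ of $N$ preserve Haar measure. Suppose that there are Borel sets $E,F\subseteq N$ and an integer $m$ such that
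\begin{enumerate}
\item $N\setminus(E\cup F)$ is a null set;
\item $\sum_{j\in\Z}1_E\circ\alpha^j\leq m$ and $\sum_{j\in\Z}1_F\circ\beta^j\leq m$.
\end{enumerate}
Then $G$ is not weakly amenable.
\end{thm}

\begin{proof}
Assume that $G$ is weakly amenable, and fix $C>\Lambda_\WA(G)$. Let $k,l\geq1$ be integers. Choose a compactly supported multiplier $v$ with $\|v\|_{B_2}\leq C$ and $\re v(a^{-i}b^j)\geq\frac12$ for $1\leq i,j\leq k$. The function
\[
u(x)=\frac1{k^2}\sum_{i,j=1}^k v(a^{-i}xb^j),\qquad x\in N,
\]
then satisfies $|u(1)|\geq\frac12$.

\emph{Averaging.} The closure $L$ of the group generated by $N$ and $a$ is amenable, since $L/N$ is abelian. By (A), there are $\xi,\eta_0\in L^2(L)$ with $\|\xi\|\leq C$, $\|\eta_0\|\leq1$ and
\[
\frac1k\sum_{j=1}^k v(xb^j)=\la\lambda_L(x)\xi,\eta_0\ra,\qquad x\in L.
\]
Put $\eta=\frac1k\sum_{i=1}^k\lambda_L(a^i)\eta_0$. Then $\|\lambda_L(a)\eta-\eta\|\leq2/k$, and $u(x)=\la\lambda_L(x)\xi,\eta\ra$ for $x\in N$. With $\pi$ the representation of $\VN(N)$ given by (B), define
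\[
\omega(T)=\la\pi(T)\xi,\eta\ra,\qquad \rho(T)=\la\pi(T)\eta,\eta\ra .
\]
Since $\pi(\alpha(T))=\lambda_L(a)\pi(T)\lambda_L(a)^*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:rho}
\rho(1)\leq1,\qquad\|\rho\circ\alpha-\rho\|\leq4/k,\qquad|\omega(p)|\leq C\sqrt{\rho(p)}
\end{equation}
for every projection $p\in\VN(N)$.

The functional $\omega$ depends only on $u$, because it is normal and $\omega(\lambda_N(x))=u(x)$. So we obtain the same $\omega$ if we work from the other side. That is, we apply (A) to $\frac1k\sum_i v(a^{-i}\,\cdot\,)$ on the closed group generated by $N$ and $b$, put the bound $C$ on the second vector, and average the first vector over $b,\dots,b^k$. The averaged vector defines a positive normal functional $\sigma$ on $\VN(N)$ with
\begin{equation}\label{eq:sigma}
\sigma(1)\leq1,\qquad\|\sigma\circ\beta-\sigma\|\leq4/k,\qquad|\omega(p)|\leq C\sqrt{\sigma(p)}
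\end{equation}
for every projection $p\in\VN(N)$.

\emph{Ping-pong.} Let $f=\rho^{1/2}$ and $g=\sigma^{1/2}$. By (C) and \eqref{eq:rho}, we have $\|f\|_2\leq1$ and $\|f\circ\alpha-f\|_2\leq2/\sqrt k$. By hypothesis (2), some $j\in\{1,\dots,l\}$ satisfies $\|(1_E\circ\alpha^j)f\|_2^2\leq m/l$. Hence
\[
\|1_Ef\|_2=\|(1_E\circ\alpha^j)(f\circ\alpha^j)\|_2\leq\sqrt{m/l}+2l/\sqrt k=:\epsilon .
\]
In the same way $\|g\|_2\leq 1$ and $\|1_Fg\|_2\leq\epsilon$. Hypothesis (1) now gives
\[
|\la f,g\ra|\leq\int_E|fg|+\int_F|fg|\leq2\epsilon.
\]

\emph{Conclusion.} Let $p$ be the support projection of the positive part of $\sigma-\rho$, so that $\|\sigma-\rho\|=(\sigma-\rho)(2p-1)$. By (C),
\begin{align*}
\rho(p)+\sigma(1-p)&=\tfrac12\bigl(\rho(1)+\sigma(1)-\|\sigma-\rho\|\bigr)\\
&\leq\tfrac12\bigl(\|f\|_2^2+\|g\|_2^2-\|f-g\|_2^2\bigr)=\re\la f,g\ra\leq2\epsilon .
\end{align*}
Applying \eqref{eq:rho} to $p$ and \eqref{eq:sigma} to $1-p$, we get
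\[
\tfrac12\leq|u(1)|\leq|\omega(p)|+|\omega(1-p)|\leq2C\sqrt{2\epsilon}.
\]
This is impossible if first $l$ and then $k$ are chosen large enough.
\end{proof}

\begin{rem}
Theorem~\ref{thm:pingpong} can also be deduced from \cite[Theorem~A]{Ozawa}. If $G$ were weakly amenable, that theorem, applied to the normalizer of $N$, would give a state on $L^\infty(N)$ invariant under $\alpha$ and $\beta$. Such a state vanishes on $1_E$ and $1_F$ by (2), contradicting (1). A reader who grants Ozawa's theorem, as in \cite{Knudby}, thus needs only the next two sections.

The direct proof gives a little more. It uses nothing about $\|\cdot\|_{B_2}$ except translation invariance and (A), and both hold for the smaller norm of $v$ as a multiplier of the Fourier algebra of $G$ \cite[Corollary~1.8 and Proposition~1.12]{dCH}. So it also rules out approximations of $1$ that are bounded in this norm.
\end{rem}

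\section{Some nilpotent subgroups}\label{sec:nilpotent}

We find the sets $E$ and $F$ by attaching a binary form to each element of $N$ and looking at its roots.

\begin{proof}[Proof of Theorem~\ref{thm:sl2}]
The group $N$ is amenable and unimodular, and $\exp\colon\mf n\to N$ is a diffeomorphism carrying Lebesgue measure to Haar measure. Let $X,Y\in\mf h$ correspond to the standard nilpotent generators of $\mf{sl}(2,\R)$, and put
\[
a=\exp(3X),\qquad b=\exp(3Y).
\]
These elements normalize $N$, and the resulting automorphisms $\alpha$ and $\beta$ correspond to the maps $e^{3\ad X}$ and $e^{3\ad Y}$ on $\mf n$. Both maps have determinant one, because $\mf h=[\mf h,\mf h]$. Thus $\alpha$ and $\beta$ preserve Haar measure.

The $\mf h$-module $\mf n$ is completely reducible and nontrivial, so there is an equivariant surjection $q\colon\mf n\to V$ onto a nontrivial irreducible module. We realize $V$ as the real homogeneous polynomials of some degree $m\geq1$ in variables $s,t$, with $X$ acting as $t\,\partial/\partial s$ and $Y$ as $s\,\partial/\partial t$. For $x\in N$, put $P_x=q(\log x)$. Then
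\begin{equation}\label{eq:forms}
P_{\alpha^j(x)}(s,t)=P_x(s+3jt,\,t),\qquad P_{\beta^j(x)}(s,t)=P_x(s,\,t+3js).
\end{equation}
The open set $\Omega=\{x\in N\mid P_x\neq0\}$ has null complement. Consider its relatively closed subsets
\begin{align*}
E&=\{x\in\Omega\mid P_x(z,1)=0\text{ for some }z\in\C\text{ with }|z|\leq1\},\\
F&=\{x\in\Omega\mid P_x(1,z)=0\text{ for some }z\in\C\text{ with }|z|\leq1\}.
\end{align*}

As $m\geq1$, each $P_x$ vanishes at some nonzero $(s,t)\in\C^2$. Either $|s|\leq|t|$ or $|t|\leq|s|$, so $E\cup F=\Omega$.

If $\alpha^j(x)\in E$, then by \eqref{eq:forms} the polynomial $P_x(\cdot,1)$ is nonzero and has a root in the disc $|z-3j|\leq1$. These discs are disjoint and the degree is at most $m$, so for a given $x$ this happens for at most $m$ integers $j$. The same reasoning applies to $\beta$, $F$ and $P_x(1,\cdot)$. Theorem~\ref{thm:pingpong} completes the proof.
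\end{proof}

\begin{rem}
Theorem~\ref{thm:sl2} applies as it stands to $\R^{d+1}\rtimes\SL(2,\R)$ and $H_{2d+1}\rtimes\SL(2,\R)$, $d\geq1$, for any nontrivial action, and to their universal covers. It therefore contains Theorems~2 and~3 of \cite{Knudby}.
\end{rem}

\section{Simply connected Lie groups}\label{sec:lie}

Keep the notation of Theorem~\ref{thm:main}, and let $R$ be the connected Lie subgroup with Lie algebra $\mf r$. We recall the structure theory that we need.

Since $G$ is simply connected, $G=R\rtimes(S_1\times\cdots\times S_n)$, with all factors closed and simply connected \cite[Theorem~3.18.13]{Var}. The ideal $[\mf g,\mf r]$ is nilpotent \cite[Theorem~3.8.3]{Var}. Moreover, by \cite[Theorem~3.18.12]{Var},
\begin{enumerate}
\item[(D)] every connected Lie subgroup of a simply connected solvable Lie group is closed and simply connected.
\end{enumerate}

If $\mf s_i$ has positive real rank, its restricted roots form an irreducible root system in the dual of an abelian subalgebra $\mf a\subseteq\mf s_i$, whose dimension is the real rank. For each restricted root $\gamma$ there is a subalgebra $\mf h_\gamma\cong\mf{sl}(2,\R)$, spanned by the coroot $H_\gamma\in\mf a$ and one root vector for each of $\pm\gamma$ \cite[Proposition~6.52]{Knapp}. For any ordering of the roots, the sum of the positive root spaces is the Lie algebra of a closed, simply connected nilpotent subgroup of $S_i$. This is part of the Iwasawa decomposition \cite[Theorem~6.46]{Knapp}, which does not require finite center.

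\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (2) holds, and let $I$ be the set of indices for which $\mf s_i$ has real rank one. Then
\[
G=\Bigl(R\rtimes\prod_{i\notin I}S_i\Bigr)\times\prod_{i\in I}S_i .
\]
The groups $S_i$ with $i\notin I$ are compact, so they and the group in parentheses are amenable. By \eqref{eq:product}, $\Lambda_\WA(G)=\prod_{i=1}^n\Lambda_\WA(S_i)$. This number is finite, since connected simple Lie groups of real rank one are weakly amenable. For finite center this is the theorem of \cite{CH}; the remaining simply connected groups are the universal covers of the groups $\SU(1,d)$, treated in \cite{Hansen}.

Suppose now that (2) fails for $\mf s_i$. We produce $\mf h$ and $\mf n$ as in Theorem~\ref{thm:sl2}.

\emph{Case 1: $\mf s_i$ has real rank one and $[\mf s_i,\mf r]\neq0$.} Take $\mf n=[\mf g,\mf r]$ and $\mf h=\mf h_\gamma$ for any restricted root $\gamma$. The Jacobi identity gives
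\[
0\neq[\mf s_i,\mf r]=[[\mf s_i,\mf s_i],\mf r]\subseteq[\mf s_i,[\mf s_i,\mf r]]\subseteq[\mf s_i,\mf n].
\]
So the simple algebra $\mf s_i$ acts nontrivially, hence faithfully, on the nilpotent ideal $\mf n$. In particular $0\neq[\mf h,\mf n]\subseteq\mf n$. The connected subgroup with Lie algebra $\mf n$ is closed and simply connected, by (D) applied to $R$.

\emph{Case 2: $\mf s_i$ has real rank at least two.} By irreducibility, there are restricted roots $\gamma$ and $\delta$ that are neither proportional nor orthogonal. Choose $Z\in\mf a$ with $\gamma(Z)=0<\delta(Z)$. Take $\mf h=\mf h_\gamma$, and let $\mf n$ be the sum of the root spaces of those roots that are positive at $Z$. Since $\mf h$ commutes with $Z$, it normalizes the subalgebra $\mf n$. Since $\delta(H_\gamma)\neq0$, it does not centralize $\mf n$. Order the roots lexicographically by a basis of $\mf a$ beginning with $Z$. Then the connected subgroup with Lie algebra $\mf n$ lies in the nilpotent Iwasawa subgroup of $S_i$. It is therefore nilpotent, and by (D) it is closed and simply connected.

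In both cases Theorem~\ref{thm:sl2} shows that $G$ is not weakly amenable.
\end{proof}

\end{document}
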